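# A Short Proof of the Storage-Latency Tradeoff in Cache-Aided MIMO Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caches at both ends of a wireless network shorten the time needed to deliver files. For three transmitters with $M$ antennas and three receivers with $N$ antennas, Cao, Tao, Xu and Liu bounded the *normalized delivery time* (NDT) by the value of a linear program. Their proof imports the degrees of freedom (DoF) of the three-user MIMO interference channel and analyzes four further channel models. This paper gives a short, self-contained proof for all $M$, $N$ and feasible cache sizes. It uses four transmission schemes, three of which occupy a single slot. The interference channel theorem is not needed, because serving only two receivers at a time does at least as well wherever that theorem requires alignment. The schemes are linear, work on a constant channel and use at most seven slots. The one exception is $M=N=1$, where complex-linear receivers provably cannot reach the bound and minimum-distance detection is used. The lower bound and the multiplicative gap of $3$ are also proved.

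## I. Introduction

### A. Motivation

The main theorem of Cao, Tao, Xu and Liu [1] gives an achievable NDT for the $3\times3$ cache-aided MIMO interference network, using linear transmission with finite symbol extensions. Its content is a list of nine DoF values $d_{mn}$, one for the subfiles stored at $m$ receivers and $n$ transmitters.

The hardest entry is $d_{01}$. As a function of the antenna ratio it has infinitely many linear pieces, and it comes from alignment chains whose length is unbounded as $N/M\to1$. The purpose of this paper is to show that the theorem needs no such chains.

### B. Related Works

Coded caching is due to Maddah-Ali and Niesen [2], and the NDT to Sengupta, Tandon and Simeone [3]. The cache placement used in [1], and again here, is that of Xu, Tao and Liu [4].

The proof in [1] takes $d_{01}$ from the three-user interference channel results of Wang, Gou and Jafar [5] and of Bresler, Cartwright and Tse [6]. It treats four other channels at seven corner points, and reaches the remaining antenna ratios through a cited scaling lemma.

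Fractional DoF are delicate on this route. The general achievability proof in [5] multiplies the number of antennas, while time extensions are treated through examples. For constant channels with $(p,p+1)$ antennas, Torrellas et al. [7] proved the value for $2\le p\le6$ and conjectured it for larger $p$. More recently, Girgis et al. [8] studied cache-aided networks with any number of nodes by splitting transmitters into single antennas. We know of no earlier proof of the theorem of [1], with finite extensions of a constant channel, that avoids the interference channel results.

The ingredients below have the following origins.

- Lemma 1 is the coded multicast of [2].
- Lemma 2 combines zero forcing with the subtraction of cached signals, as in [9], [10].
- Lemma 3 follows the structural matrix decomposition method of Annapureddy, El Gamal and Veeravalli [11].
- Lemma 4 aligns interference by channel inversion. Cadambe and Jafar [12] did this for X networks with two receivers, and it also appears in [1, Appendix C]. Jafar and Shamai [13] extended constant MIMO X channels over time and met the same single-antenna exception. Our rank check adapts Strassen's commutator computation [14].
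- Lemma 5 is an elementary case of real interference alignment [15].

No result of these papers is assumed.

### C. Contribution

- *No alignment chains.* Each transmitter stores part of every file, so it can serve any receiver. If one receiver is left idle, each symbol disturbs only one other receiver, and a matrix inversion aligns it there. The resulting DoF is at least $d_{01}$ on the whole range $1/2<N/M<2$.
- *One scheme for both hard entries.* A symbol cached at one of three active receivers also disturbs only one receiver. The same scheme therefore gives $d_{11}$. Everything else is done in a single slot, so no scaling lemma is needed.
- *Decodability on a constant channel.* The only rank condition involving a symbol extension reduces to finding two matrices with an invertible commutator.

*Notations:* $[n]=\{1,\dots,n\}$, $k^-=\min\{M,N\}$ and $k^+=\max\{M,N\}$. Logarithms are binary.

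## II. System Model and Performance Metrics

The model is that of [1]. A library holds $L\ge3$ independent uniform files of $F$ bits. Each transmitter caches $\mu_TLF$ bits and each receiver caches $\mu_RLF$ bits, where $0\le\mu_R,\mu_T\le1$ and $\mu_R+3\mu_T\ge1$. A cache may code within a file but not across files.

After the caches are filled, each receiver requests a file. In slot $t$, receiver $j$ observes
$$y_j(t)=\sum_{i=1}^3H_{ji}x_i(t)+z_j(t),\qquad \|x_i(t)\|^2\le P,$$
where $z_j(t)$ is standard complex Gaussian noise. The matrices $H_{ji}\in\mathbb C^{N\times M}$ have i.i.d. entries with a density. They are known to all nodes and constant during delivery. For almost every channel and every request, the error probability must vanish as $F\to\infty$.

**Definition 1.** If the worst request takes $T_{\max}$ slots, the NDT is
$$\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{T_{\max}}{F/\log P}.$$
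The infimum of the achievable NDTs is denoted by $\tau^*$.

**Definition 2.** A complex symbol has *label* $(j,\mathcal J,\mathcal I)$ if it is wanted by receiver $j$, cached at the receivers in $\mathcal J\not\ni j$, and held by the transmitters in $\mathcal I$. An *$(m,n)$-scheme* sends $S$ symbols with $|\mathcal J|=m$ and $|\mathcal I|=n$ in $T$ slots, so that:

- each transmitter sends linear combinations of the symbols it holds;
- each receiver recovers its wanted symbols as linear combinations of its noiseless outputs and cached symbols.

The labels and $T$ are fixed. The coefficients may depend on the channel and must exist for almost every channel. The *DoF* of the scheme is $S/(3T)$.

**Remark 1.** A scheme may leave antennas unused. An $(m,n)$-scheme yields an $(m,n')$-scheme for $n'>n$, by enlarging each $\mathcal I$. A scheme need not treat the nodes equally, since Section V restores the symmetry.

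**Example 1.** Let $M=4$ and $N=3$, and leave receiver 3 idle. Transmitter $i$ sends one symbol to receiver 1 along $\ker H_{2i}$, and one to receiver 2 along $\ker H_{1i}$. Each of the two receivers solves three equations in three unknowns. This $(0,1)$-scheme, whose reciprocal configuration is noted in [16], has DoF $2$. The interference channel value used in [1] is $12/7$.

## III. Main Results

Let $\xi=\lceil k^-/(k^+-k^-)\rceil$, with $\xi=\infty$ when $M=N$. The values in [1, Theorem 1], with adjacent cases merged, are
$$d_{01}=\min\Big\{\frac{k^-}{2-1/\xi},\frac{k^+}{2+1/\xi}\Big\},\qquad
d_{02}=\begin{cases}\min\{N,\frac{2M}3\},&N\le\frac{5M}3,\\[2pt] \min\{M,\frac{2N}5\},&N>\frac{5M}3,\end{cases}$$
$$d_{11}=\begin{cases}\frac67k^-,&N\le\frac{9M}7,\\[2pt] \frac23\min\{N,3M\},&N>\frac{9M}7,\end{cases}\qquad
d_{12}=\begin{cases}k^-,&N\le\frac{3M}2,\\[2pt] \frac23\min\{N,3M\},&N>\frac{3M}2,\end{cases}$$
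$$d_{03}=k^-,\qquad d_{13}=\min\{N,2M\},\qquad d_{21}=d_{22}=d_{23}=\min\{N,3M\}.$$
Let $\mathcal A=\{(m,n)\in\{0,1,2,3\}^2:m+3n\ge3\}$.

**Theorem 1 (Upper Bound).** *Let $\tau_u$ be the minimum of*
$$\sum_{(m,n)\in\mathcal A,\ m<3}\beta_{mn}\,\frac{1-m/3}{d_{mn}}\tag{1}$$
*over all nonnegative $(\beta_{mn})_{(m,n)\in\mathcal A}$ satisfying*
$$\sum\beta_{mn}=1,\qquad\sum\frac m3\beta_{mn}\le\mu_R,\qquad\sum\frac n3\beta_{mn}\le\mu_T.\tag{2}$$
*Then the NDT $\tau_u$ is achievable on the constant channel, by linear precoding over symbol extensions of at most seven slots. Moreover:*

*(a) If $(M,N)\ne(1,1)$, the receivers are linear too.*

*(b) If $M=N=1$, minimum-distance detection suffices. Linear receivers suffice if the channel is instead redrawn independently in every slot.*

**Remark 2.** The statement in [1] does not single out $M=N=1$, but the distinction is necessary. With single antennas and $(\mu_R,\mu_T)=(0,\frac13)$ we have $\tau_u=2$. On a constant channel, schemes that are complex-linear at both ends need an NDT of at least $3$ at this point (Appendix B).

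**Theorem 2 (Lower Bound).** *For all $M$, $N$ and feasible cache sizes,*
$$\tau^*\ge\tau_l:=\max\Big\{\frac{1-\mu_R}N,\ \max_{s\in[3]}\frac{s(1-s\mu_R)}{3M}\Big\}.$$

**Corollary 1 (Multiplicative Gap).** $\tau_u\le3\tau_l$.

Sections IV and V prove Theorem 1. Section VI proves the other two statements, which are also from [1].

## IV. Caching and Delivery Scheme

Fix $(\beta_{mn})$ satisfying (2). Cut every file into parts of sizes $\beta_{mn}F$. Cut part $(m,n)$ into equal subfiles, one for each pair $(\mathcal J,\mathcal I)$ with $|\mathcal J|=m$ and $|\mathcal I|=n$. Store that subfile at the receivers in $\mathcal J$ and the transmitters in $\mathcal I$. By (2), no cache overflows.

The delivery schemes use two standard facts.

**(F1)** A nonzero rational function on $\mathbb C^a$ is defined and nonzero almost everywhere.

**(F2)** If a polynomial map $\mathbb C^a\to\mathbb C^b$ has a surjective derivative at one point, its image contains almost every point of $\mathbb C^b$. Indeed, the image contains a nonempty open set and is constructible by Chevalley's theorem [17, Theorem 3.16]. It therefore contains the complement of a hypersurface.

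### A. Delivery by Coded Multicast

**Lemma 1.** *For $m\in\{0,1,2\}$ there is a one-slot $(m,1)$-scheme with DoF $\frac{m+1}3\min\{N,3M\}$.*

*Proof.* Fix $m+1$ receivers and $\min\{N,3M\}$ transmit antennas. Each antenna sends a sum of $m+1$ symbols, each wanted by a different one of these receivers and cached at the other $m$. Each of these receivers has a channel of full column rank. It recovers all the sums and subtracts its cached terms. ∎

### B. Delivery by Zero Forcing

**Lemma 2.** *For $n\in[3]$ there are a one-slot $(0,n)$-scheme with DoF $\min\{N,nM/3\}$ and a one-slot $(1,n)$-scheme with DoF $r=\min\{N,\lfloor2nM/3\rfloor\}$.*

*Proof.* Let the same $n$ transmitters hold all the symbols, so that they act as one transmitter with $nM$ antennas. For $m=0$, select $\min\{3N,nM\}$ antennas on each side of the network and precode with the inverse of the resulting square matrix.

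For $m=1$, keep $r$ antennas per receiver, and let $G_j$ be the $r\times nM$ channel to receiver $j$. A symbol for receiver 1 is harmless to the other receivers in two cases:

- it is cached at receiver 2 and sent along $\ker G_3$;
- it is cached at receiver 3 and sent along $\ker G_2$.

These two generic kernels span a space of dimension $\min\{nM,2(nM-r)\}\ge r$. Take $\min\{r,nM-r\}$ independent beams in the first kernel, and extend them to $r$ independent beams using the second. The beams do not depend on $G_1$, so $G_1$ almost surely maps them to a basis of $\mathbb C^r$. Serve receivers 2 and 3 in the same way, in the same slot. ∎

### C. Delivery by Matrix Factorization

**Lemma 3.** *For $N\ge2$ there is a one-slot $(0,2)$-scheme with DoF $r=\min\{M,\lfloor N/2\rfloor\}$.*

*Proof.* Call a $3\times3$ matrix of $r\times r$ blocks *hollow* if its diagonal blocks vanish. We claim that almost every $3r\times3r$ matrix is a product $VC$ of two hollow matrices.

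Let $\Pi$ be the cyclic block permutation. The derivative of $(V,C)\mapsto VC$ at $(\Pi,\Pi^{-1})$ is
$$(X,Y)\mapsto X\Pi^{-1}+\Pi Y,\qquad X,Y\text{ hollow}.$$
The first term is an arbitrary matrix vanishing on the three blocks occupied by $\Pi^{-1}$. The second is an arbitrary matrix vanishing on the three blocks occupied by $\Pi$. These two sets of blocks are disjoint, so the derivative is onto, and (F2) proves the claim.

Keep $r$ antennas per transmitter and $2r$ per receiver. Let the columns of $Z_j$ be a random basis of the $r$-dimensional kernel of $[H_{j1}\ H_{j2}\ H_{j3}]$. The three kernels are independent and have densities on the Grassmannian, so $Z=[Z_1\ Z_2\ Z_3]$ has a density. Almost surely, then, $Z=VC$ with $V$ and $C$ hollow and invertible.

Stack vectors $s_1,s_2,s_3\in\mathbb C^r$ into $s$, where receiver $j$ wants $s_j$, and transmit $Vs$. Since $V$ is hollow, only the two transmitters other than $j$ need $s_j$. Receiver $j$ learns $s$ modulo the column space of $V^{-1}Z_j$, which is the $j$th block column of $C$. The $j$th block of that column is zero, so $s_j$ is determined. ∎

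### D. Delivery by Alignment at One Receiver

**Lemma 4.** *Let $(M,N)\ne(1,1)$. There is a $(0,1)$-scheme with DoF $\min\{2k^-/3,\,k^+/2\}$. If $M\ge N$, there is also a $(1,1)$-scheme with DoF $\min\{N,6M/7\}$. Both use at most seven slots.*

*Proof.* In a $(0,1)$-scheme, symbol $a$ goes from a transmitter $i(a)$ to a receiver $j(a)$. The scheme amounts to beams $v_a$ and filters $f_a$ with
$$f_a^{\mathsf T}\,(I_T\otimes H_{j(a)i(b)})\,v_b=\delta_{ab}\quad\text{for all symbols }a,b.\tag{3}$$
Transposing (3) exchanges beams with filters and $M$ with $N$. We may therefore assume $M\ge N$ throughout.

Put $q=m+1\in\{1,2\}$ and $e=M-N$, and serve only the receivers in $\mathcal K=[q+1]$. Both claims follow if each of them gets
$$\min\Big\{N,\ \frac{3qM}{3q+1}\Big\}\tag{4}$$
symbols per slot.

For distinct $j,l\in\mathcal K$ and $i\in[3]$, let the symbols with subscript $jli$ be wanted by receiver $j$, held by transmitter $i$ and cached at $\mathcal K\setminus\{j,l\}$. Within $\mathcal K$ they disturb only receiver $l$.

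Append $e$ rows to $H_{li}$ to form an invertible matrix $G_{li}$, so that $H_{li}G_{li}^{-1}=[I_N\ 0]$. Put $p=\max\{N-3qe,0\}$ and choose $N\times p$ matrices $B_l(t)$. Transmitter $i$ sends
$$x_i(t)=\sum_{j,l\in\mathcal K,\ j\ne l}G_{li}^{-1}\begin{bmatrix}B_l(t)s_{jli}\\ u_{jli}(t)\end{bmatrix},$$
where $s_{jli}\in\mathbb C^p$ is the same in all slots and $u_{jli}(t)\in\mathbb C^e$ is new in each slot. After subtracting its cached symbols, receiver $j$ has
$$B_j(t)w_j+\sum_{l\in\mathcal K\setminus\{j\}}\ \sum_{i=1}^3E_{li}\begin{bmatrix}B_l(t)s_{jli}\\ u_{jli}(t)\end{bmatrix},\qquad E_{li}=H_{ji}G_{li}^{-1}.\tag{5}$$
All its interference has collapsed into the vector $w_j=\sum_{l\ne j}\sum_is_{lji}\in\mathbb C^p$.

If $p=0$, use one slot. Keep a fixed set of $N$ of the $3qe\ge N$ symbols for each receiver, and set the rest to zero.

If $p>0$, use $T=3q+1$ slots. Then (5) consists of $NT$ equations in $p+3qp+3qeT=NT$ unknowns, of which $NT-p=3qM$ are wanted.

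In either case the system is square, and solving it gives (4). Appendix A shows that it can be made nonsingular at all served receivers, for almost every channel. ∎

**Lemma 5.** *For $M=N=1$, the two values $1/2$ and $6/7$ in Lemma 4 are achieved in both senses of Theorem 1(b).*

*Proof.* The transmitters again invert the channel to the disturbed receiver. The decoding is described in Appendix B. ∎

## V. Memory Sharing and Proof of the Upper Bound

The table supplies a scheme with DoF at least $d_{mn}$ in every case. For $M=N=1$, Lemma 5 replaces Lemma 4.

| $(m,n)$ | Range | Lemma | DoF obtained |
|---|---|---|---|
| $(0,1)$ | $\xi=1$ | 1 if $M<N$, 2 if $M>N$ | $\min\{k^-,k^+/3\}$ |
| $(0,1)$ | $\xi\ge2$ | 4 | $\min\{2k^-/3,k^+/2\}$ |
| $(0,2)$ | $N\le5M/3$ | 2 | $\min\{N,2M/3\}$ |
| $(0,2)$ | $N>5M/3$ | 3 | $\min\{M,\lfloor N/2\rfloor\}$ |
| $(0,3)$ | all | 2 | $k^-$ |
| $(1,1)$ | $N\le9M/7$ | 4 | $\min\{N,6M/7\}$ |
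| $(1,2)$ | $N\le3M/2$ | 2 | $\min\{N,\lfloor4M/3\rfloor\}$ |
| $(1,1),(1,2)$ | larger $N$ | 1 | $\frac23\min\{N,3M\}$ |
| $(1,3)$ | all | 2 | $\min\{N,2M\}$ |
| $(2,n)$ | all | 1 | $\min\{N,3M\}$ |

Three rows need a comment.

- For $(0,1)$ with $\xi\ge2$, the two denominators in $d_{01}$ are at least $3/2$ and $2$.
- For $(0,2)$ with $N>5M/3$, we have $N\ge2$, and so $\lfloor N/2\rfloor\ge2N/5$ unless $N=3$. In that case $M=1$, and both the DoF obtained and $d_{02}$ equal $1$.
- For $(1,1)$ with $M<N\le9M/7$, we have $M\ge4$. Apply Lemma 4 with $M$ antennas per receiver.

Now run the chosen $(m,n)$-scheme once under each of the $36$ relabelings of the transmitters and receivers. The relabelings act transitively on the labels with $|\mathcal J|=m$ and $|\mathcal I|=n$. Hence all these labels are served equally often, and each receiver gets at least $d_{mn}$ symbols per slot on average.

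Each symbol of a linear scheme is recovered with additive Gaussian noise whose variance does not depend on $P$. The power constraint allows symbols of amplitude $c\sqrt P$, with $c>0$ depending on the channel. With a point-to-point code across repeated runs, each symbol therefore carries $(1-o(1))\log P$ bits. Any node that stores a subfile can compute its code symbols.

Each receiver lacks $\beta_{mn}(1-m/3)F$ bits of part $(m,n)$ of its file, spread evenly over its labels. Treating coinciding requests as distinct, this part costs an NDT of at most $\beta_{mn}(1-m/3)/d_{mn}$. Parts with $m=3$ cost nothing. Summing gives (1), and minimizing over (2) proves Theorem 1. ∎

## VI. Converse and Multiplicative Gap

### A. Converse

As in [1], [2], the proof is a cut-set argument. Fix $s\in[3]$. Let $V_{j\kappa}$ be the part of the cache of receiver $j$ computed from file $\kappa$. The files are independent, so $\sum_\kappa H(V_{j\kappa})\le\mu_RLF$. The $s$ files with the smallest values of $\sum_{j\le s}H(V_{j\kappa})$ therefore contribute at most $s^2\mu_RF$ in total.

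Let receivers $1,\dots,s$ request these files. Denote the files by $W$ and the rest of the library by $W'$. Let $V$ and $Y$ collect the caches and outputs of these receivers. Fano's inequality gives
$$sF\le H(V\mid W')+I(W;Y\mid W')+o(F).$$
The first term is at most $s^2\mu_RF$. The second is at most $T_{\max}$ times the capacity of an $sN\times3M$ Gaussian channel with power $3P$. That capacity is at most $\min\{sN,3M\}\log P+O(1)$. Hence
$$\tau^*\ge\frac{s(1-s\mu_R)}{\min\{sN,3M\}}\qquad(s\in[3]),$$
which, together with $\tau^*\ge0$, implies Theorem 2. ∎

### B. Multiplicative Gap

The choice $\beta_{30}=\mu_R$, $\beta_{01}=1-\mu_R$ satisfies (2), so $\tau_u\le(1-\mu_R)/d_{01}$. Also $\tau_l\ge(1-\mu_R)/\min\{N,3M\}$. It suffices to show that $d_{01}\ge\min\{N/3,M\}$.

This is immediate for $\xi=1$ and for $\xi=\infty$. For finite $\xi\ge2$, the definition of $\xi$ gives $\xi k^->(\xi-1)k^+$, so
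$$\frac{k^-}{2-1/\xi}>\frac{(\xi-1)k^+}{2\xi-1}\ge\frac{k^+}3.$$
The other term of $d_{01}$ is also at least $k^+/3\ge N/3$. This proves Corollary 1. ∎

## VII. Conclusion

The achievable NDT of [1] follows from coded multicast, zero forcing, one matrix factorization and alignment at a single receiver. Alignment chains arise only when each transmitter is tied to one receiver, which the caching problem does not require. Without that restriction, extensions of at most seven slots suffice for every antenna configuration.

## Appendix A: Completion of the Proof of Lemma 4

Fix $j\in\mathcal K$ and invertible matrices $G_{j1},G_{j2},G_{j3}$. As the $G_{li}$ with $l\ne j$ range over the invertible matrices, the $E_{li}$ range independently over all $N\times M$ matrices of rank $N$. These are dense among all $N\times M$ matrices.

It is therefore enough to make the system (5) nonsingular for one unrestricted choice of the $E_{li}$ and $B_l(t)$. Its determinant is then a nonzero rational function of the matrices $G$ and $B$, and so is the product of these determinants over $j$. By (F1) and Fubini's theorem, almost every channel admits appended rows and matrices $B_l(t)$ that work for all $j$ at once.

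If $p=0$, let the $N$ columns of the $E_{li}$ that multiply retained symbols be the standard basis.

Now let $p>0$, so that $N=p+3qe$. Take
$$E_{li}=\begin{bmatrix}A_i&0\\0&D_{li}\end{bmatrix},$$
where $A_i$ is $p\times N$, and the $3q$ matrices $D_{li}$ of size $3qe\times e$ form an identity matrix when placed side by side.

Reserve three of the first $3q$ slots for each $l\ne j$, and let $B_l(t)$ equal $C_1,C_2,C_3$ in those slots. In the last slot let $B_j(T)=[I_p\ 0]^{\mathsf T}$. Set all other matrices $B$ to zero.

The lower $3qe$ rows of (5) now display every $u_{jli}(t)$. The upper $p$ rows display $w_j$ in the last slot. In the slots reserved for $l$ they display
$$\sum_{i=1}^3A_iC_t\,s_{jli},\qquad t=1,2,3.$$
It remains to make the block matrix $(A_iC_t)_{t,i\in[3]}$ invertible.

*Case $p=1$.* Since $(M,N)\ne(1,1)$, we have $e\ge1$, and so $N\ge4$. Let $C_t$ be the $t$th unit vector and $A_i=C_i^{\mathsf T}$. The matrix is $I_3$.

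*Case $p\ge2$.* Let $X$ be the $p\times p$ cyclic shift and $Y=\operatorname{diag}(1,\dots,p)$. Let both $(A_1,A_2,A_3)$ and $(C_1,C_2,C_3)$ be $(I,X,Y)$, padded with zeros. Subtracting $X$ and $Y$ times the first block row from the other two gives
$$\begin{bmatrix}I&X&Y\\X&X^2&YX\\Y&XY&Y^2\end{bmatrix}\longrightarrow
\begin{bmatrix}I&X&Y\\0&0&YX-XY\\0&XY-YX&0\end{bmatrix}.$$
The commutator $XY-YX$ is a cyclic shift with the nonzero weights $-1,\dots,-1,p-1$. It is invertible, and so is the block matrix. ∎

## Appendix B: Proof of Lemma 5 and Remark 2

Keep $q$, $\mathcal K$ and the labels of Lemma 4, and put $T=3q+1$. Transmitter $i$ sends $\sum_{j\ne l}s_{jli}/H_{li}$, with scalar symbols. After subtracting its cached symbols, receiver $j$ has the noiseless output
$$w_j+\theta\cdot s_j,\qquad\theta=(H_{ji}/H_{li})_{l\ne j,\ i\in[3]},\qquad s_j=(s_{jli})_{l\ne j,\ i\in[3]}.$$
The vector $\theta\in\mathbb C^{3q}$ has a density. Each served receiver must be given $3q/T$ DoF.

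*(1) Redrawn channel.* Repeat the same symbols in $T$ slots. The $T\times T$ matrix with independent rows $(1,\theta(t))$ is almost surely invertible by (F1), so $s_j$ is recovered linearly.

*(2) Constant channel.* Let $\mathbb G$ denote the Gaussian integers. Fix a bounded polydisc, a nonzero $a\in\mathbb G^{3q}$ and $0<\delta\le1$. The points $\theta$ of the polydisc with $\operatorname{dist}(a\cdot\theta,\mathbb G)<\delta$ have measure $O(\delta^2)$, uniformly in $a$. To see this, vary only a coordinate $\theta_\nu$ with $a_\nu\ne0$. Then $O(|a_\nu|^2)$ points of $\mathbb G$ are within reach, and each accounts for an area of at most $\pi\delta^2/|a_\nu|^2$.

Take $\delta_a=\|a\|^{-3q}/\log(2\|a\|)$. The lattice $\mathbb G^{3q}$ has real rank $6q$, so $\sum_a\delta_a^2<\infty$. Also, almost surely no $a\cdot\theta$ with $a\ne0$ lies in $\mathbb G$. By the Borel–Cantelli lemma, almost every $\theta$ thus has a constant $c>0$ with
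$$\operatorname{dist}(a\cdot\theta,\mathbb G)\ge c\,\delta_a\qquad\text{for all }a\ne0.$$

Draw the symbols independently and uniformly from $\lambda\{x+y\sqrt{-1}:x,y\in[Q]\}$, where $\lambda=Q^{3q}\log^2Q$. Since $w_j\in\lambda\mathbb G$, noiseless outputs with different $s_j$ are at distance $\Omega(\log Q)$. Minimum-distance detection therefore finds $s_j$ with probability tending to $1$ as $Q\to\infty$.

By Fano's inequality and random coding across slots, each symbol reliably carries $(2-o(1))\log Q$ bits. The transmit power is $O(Q^{2T}\log^4Q)$, so the largest admissible $Q$ gives $(1-o(1))(\log P)/T$ bits per symbol. Each served receiver gets $3q$ symbols per slot, as required. This proves Lemma 5. ∎

*(3) Necessity of the exception.* At $(\mu_R,\mu_T)=(0,\frac13)$ the caches have room for exactly one copy of the library, so a linear scheme must be a $(0,1)$-scheme. With constant nonzero scalar channels, (3) says that $(f_a^{\mathsf T}v_b)_{a,b}$ is an invertible diagonal matrix. The $S$ beams are therefore independent in $\mathbb C^T$. Hence $S\le T$ and the NDT is at least $3$, whereas $\tau_u=1/d_{01}=2$. ∎

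## References

[1] Y. Cao, M. Tao, F. Xu, and K. Liu, "Fundamental storage-latency tradeoff in cache-aided MIMO interference networks," arXiv:1609.01826, 2016; *IEEE Trans. Wireless Commun.*, 2017.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, pp. 2856–2867, 2014.

[3] A. Sengupta, R. Tandon, and O. Simeone, "Cache aided wireless networks: Tradeoffs between storage and latency," in *Proc. CISS*, 2016, pp. 320–325.

[4] F. Xu, M. Tao, and K. Liu, "Fundamental tradeoff between storage and latency in cache-aided wireless interference networks," arXiv:1605.00203, 2016.

[5] C. Wang, T. Gou, and S. A. Jafar, "Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, pp. 2432–2479, 2014.

[6] G. Bresler, D. Cartwright, and D. Tse, "Feasibility of interference alignment for the MIMO interference channel," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, pp. 5573–5586, 2014.

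[7] M. Torrellas, A. Agustin, J. Vidal, and O. Muñoz, "The DoF of the 3-user $(p,p+1)$ MIMO interference channel," arXiv:1407.8359, 2014.

[8] A. M. Girgis, O. Ercetin, M. Nafie, and T. ElBatt, "Fundamental limits of cache-aided MIMO wireless networks," *IEEE Trans. Inf. Theory*, vol. 69, no. 6, pp. 3439–3459, 2023.

[9] N. Naderializadeh, M. A. Maddah-Ali, and A. S. Avestimehr, "Fundamental limits of cache-aided interference management," *IEEE Trans. Inf. Theory*, vol. 63, no. 5, pp. 3092–3107, 2017.

[10] M. Salehi, H. B. Mahmoodi, and A. Tölli, "A low-subpacketization high-performance MIMO coded caching scheme," arXiv:2109.10008, 2021.

[11] V. S. Annapureddy, A. El Gamal, and V. V. Veeravalli, "Degrees of freedom of interference channels with CoMP transmission and reception," arXiv:1109.5396, 2011.

[12] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom of wireless X networks," *IEEE Trans. Inf. Theory*, vol. 55, no. 9, pp. 3893–3908, 2009.

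[13] S. A. Jafar and S. Shamai, "Degrees of freedom region for the MIMO X channel," arXiv:cs/0607099, 2006.

[14] V. Strassen, "Rank and optimal computation of generic tensors," *Linear Algebra Appl.*, vol. 52/53, pp. 645–685, 1983.

[15] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, pp. 4799–4810, 2014.

[16] H. Sun, C. Geng, T. Gou, and S. A. Jafar, "Degrees of freedom of MIMO X networks: Spatial scale invariance, one-sided decomposability and linear feasibility," arXiv:1207.6137, 2012.

[17] J. Harris, *Algebraic Geometry: A First Course*. Springer, 1992.
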